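\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Meas}{\mathrm{Meas}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
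\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Kernel Invariance and the Measure of Schur $\sigma$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boston, Bush and Hajir expressed the measure in their heuristic for $p$-class towers of imaginary quadratic fields in terms of the order of the full automorphism group. Their theorem assumes a kernel invariance property (KIP), which they conjectured to hold always. We disprove the conjecture for every odd prime $p$, even for finite Schur $\sigma$-groups, and we find all ranks and $p$-classes in which the theorem is true without the assumption. For $p\geq5$ we show that a finite Schur $\sigma$-group satisfies KIP if and only if it is cyclic or of Zassenhaus type $(3,3)$. The same criterion holds for almost every Schur $\sigma$-group and, using a theorem of Luo, for the $p$-class tower group of every imaginary quadratic field.
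\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boston--Bush--Hajir measure}
Fix an odd prime $p$. For an imaginary quadratic field $K$, let $G_K$ be the Galois group of the maximal unramified $p$-extension of $K$. Koch and Venkov \cite{KV} showed that $G_K$ is a \emph{Schur $\sigma$-group}. Such a group of rank $g$ has finite abelianization and a presentation $F/\nc{r_1,\dots,r_g}$. Here $F$ is the free pro-$p$ group on $x_1,\dots,x_g$, and the $r_i\in\Phi(F)$ are inverted by the automorphism $\sigma\colon x_i\mapsto x_i^{-1}$.

Boston, Bush and Hajir \cite{BBH} proposed that $G_K$ behaves as if the $r_i$ were chosen at random. Write $P_0(H)=H$, $P_{c+1}(H)=[H,P_c(H)]P_c(H)^p$ and $H_c=H/P_c(H)$. The quotients $H_c$ of Schur $\sigma$-groups $H$ are called \emph{Schur $\sigma$-ancestors}, and $\Meas_c(G)$ is the probability that the random group $H$ of rank $g$ has $H_c\cong G$. The main theorem of \cite{BBH}, Theorem 2.25 there, evaluates this for an ancestor $G$ of rank $g$ and $p$-class $c$:
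\begin{equation}\label{eq:main}
\Meas_c(G)=\frac{|G^+|^g}{|\Aut(G)|}\;p^{g^2}\,\frac{\eta_g^2}{\eta_{g-h}},
\qquad \eta_j=\prod_{k=1}^j(1-p^{-k}).
\end{equation}
In this formula $G^+$ is the subgroup fixed by $\sigma$, and $h$ is the number of relations needed to present $G$ as a quotient of $F_c$.

\subsection{Kernel invariance}
Formula \eqref{eq:main} is proved under the following hypothesis.

\begin{definition}
A pro-$p$ group $G$ of generator rank $g$ has the \emph{kernel invariance property} (KIP) if $\sigma$ preserves the kernel of each epimorphism $F\to G$.
\end{definition}

It is conjectured in \cite[Remark 1.4]{BBH} that all Schur $\sigma$-groups and their ancestors satisfy KIP. This is proved there for $F_c$ and its immediate descendants, and checked by computer for a tree of $2$-generator $3$-groups as far as $3$-class $6$.

Boston and Wood \cite[Lemma 4.8]{BW} later found a way around the hypothesis. With $\Aut_\sigma(G)$ the centralizer of $\sigma$ in $\Aut(G)$, they proved for every ancestor that
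\begin{equation}\label{eq:BW}
\Meas_c(G)=\frac{1}{|\Aut_\sigma(G)|}\;p^{g^2}\,\frac{\eta_g^2}{\eta_{g-h}}.
\end{equation}
This equivariant formula has been generalized in \cite{BBH2,LWZ,PR}. These results decide neither the conjecture nor \eqref{eq:main}, and to our knowledge both have remained open. The two questions are in fact the same: \eqref{eq:main} holds for $G$ exactly when $G$ satisfies KIP, and otherwise its right side is too large by a factor of at least $p$ (Proposition~\ref{prop:kappa}).

\subsection{Results}
Our first theorem gives the whole range in which the hypothesis can be removed.

\begin{theorem}\label{thm:range}
Let $g,c\geq1$. Formula \eqref{eq:main} holds for all Schur $\sigma$-ancestors of rank $g$ and $p$-class $c$ if and only if
\[
g=1,\quad\text{or}\quad c\leq2,\quad\text{or}\quad g=2\text{ and }c\leq5,\quad\text{or}\quad(p,g,c)=(3,2,6).
\]
\end{theorem}

So for $p=3$ and $g=2$ the first counterexamples lie one $p$-class beyond the computations of \cite{BBH}.

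Next we consider individual groups. A Schur $\sigma$-group satisfies KIP if and only if \eqref{eq:main} holds for all of its ancestors. We decide when this happens under a mild condition.

\begin{definition}
A Schur $\sigma$-group $G$ satisfies \emph{condition} (F) if $G/G''$ is finite and, in case $G$ has rank $2$, every continuous representation $G\to\mathrm{GL}_2(E)$ over a local field $E$ of residue characteristic $p$ has finite image.
\end{definition}

Finite groups satisfy (F), and so does the random group with probability $1$ (Lemma~\ref{lem:as}). Recall that a Schur $\sigma$-group of rank $2$ has \emph{type $(3,3)$} if its two relations are independent in the third quotient of the Zassenhaus filtration of $F$.

\begin{theorem}\label{thm:class}
Let $G$ be a Schur $\sigma$-group of rank $g$ satisfying \textup{(F)}.
\begin{itemize}
\item[(i)] If $g\geq3$, then $G$ does not satisfy KIP.
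\item[(ii)] If $p\geq5$, the following are equivalent: \textup{(a)} $G$ satisfies KIP; \textup{(b)} $G$ is cyclic, or has rank $2$ and type $(3,3)$; \textup{(c)} $G^+$ is procyclic.
\end{itemize}
\end{theorem}

The group $G_K/G_K''$ is finite by class field theory. Luo \cite[Theorem 1.6]{Luo} has recently proved that if $G_K$ has rank at most $2$, then its continuous two-dimensional representations over complete Noetherian local rings with finite residue field of characteristic $p$ have finite image. Thus every $G_K$ satisfies (F), and we obtain the following.

\begin{corollary}
Let $p\geq5$ and let $K$ be an imaginary quadratic field. Formula \eqref{eq:main} holds for all the groups $G_K/P_c(G_K)$ if and only if $G_K$ is cyclic or of type $(3,3)$.
\end{corollary}

Luo's theorem is needed here only for infinite towers of rank $2$. As an example, for $p=7$ the field of discriminant $-159592$ has a finite tower group of rank $2$ which is not of type $(3,3)$ \cite[Theorem 5.7]{AC}. Formula \eqref{eq:main} is therefore false for this group. There are finite counterexamples for every prime.

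\begin{theorem}\label{thm:finite}
For every odd $p$, infinitely many finite Schur $\sigma$-groups fail to satisfy KIP.
\end{theorem}

\begin{corollary}\label{cor:prob}
As $c\to\infty$, the total $\Meas_c$ of the rank $g$ groups satisfying KIP tends to $0$ if $g\geq3$, and to $(1-p^{-1})(1-p^{-2})$ if $g=2$ and $p\geq5$.
\end{corollary}

\begin{remark}
For $p=3$ and $g=2$ we give a sufficient condition for KIP (Theorem~\ref{thm:abelian}) and counterexamples, but no classification. Our results do not contradict the arithmetic heuristic of \cite{BBH}, since the measures can always be computed from \eqref{eq:BW}.
\end{remark}

\subsection{Organization of the paper}
Section 2 relates \eqref{eq:main} to KIP. In Section 3 we show that in rank at least $3$, KIP would force a certain module with $g^2$ generators to need $g^2+2$. Section 4 treats rank $2$ by means of the pro-$p$ group of two generic $2\times2$ matrices, which we write as quaternions. This group and its lower central factors were studied by Zubkov \cite{Z}. That a generic pair in $\mathrm{SL}_2$ is inverted by a conjugation is classical (see \cite{Mac}), and this fact is also used in \cite{Luo}. We prove the versions we need. Section 5 contains the proof of Theorem~\ref{thm:range}. Section 6 contains those of Theorem~\ref{thm:finite} and Corollary~\ref{cor:prob}; the way we obtain finiteness there follows the strategy of Pink \cite{P} for type $(3,3)$.

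\section{Schur $\sigma$-groups}

\subsection{Preliminaries}
Subgroups are closed and homomorphisms are continuous. We put $[v,w]=vwv^{-1}w^{-1}$ and write $\gamma_n$ for the lower central series.

Let $H$ be a pro-$p$ group with an involution $\sigma$. We call an element \emph{even} if $\sigma$ fixes it and \emph{odd} if $\sigma$ inverts it, and we write $H^+$ and $H^-$ for these two sets. Each $w\in H$ factors uniquely as $w=w^-w^+$ with $w^\pm\in H^\pm$, where $w^-=(w\sigma(w)^{-1})^{1/2}$. The factors are respected by equivariant homomorphisms, and they lie in every $\sigma$-invariant subgroup containing $w$. An equivariant surjection of finite groups induces a surjection on odd elements, with fibers of equal size \cite[\S3]{PR}. This defines the uniform measure on $\Phi(F)^-$ from which the random relations are drawn.

Call a normal subgroup $R\subseteq\Phi(F)$ \emph{stable} if it is preserved by every conjugate of $\sigma$ in $\Aut(F)$. These conjugates are the automorphisms which invert some basis of $F$. The kernels of the epimorphisms $F\to F/R$ are the groups $\alpha(R)$ with $\alpha\in\Aut(F)$. Hence $G=F/R$ satisfies KIP if and only if $R$ is stable. It follows that KIP passes from $G$ to $G/G''$ and to each $G_c$. Since $R=\bigcap_cRP_c(F)$, it holds for $G$ as soon as it holds for all $G_c$.

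\subsection{The formula for $\Meas_c$}

\begin{proposition}\label{prop:kappa}
Let $G$ be a Schur $\sigma$-ancestor of rank $g$ and $p$-class $c$, and let $\kappa(G)$ be the proportion of epimorphisms $F\to G$ with $\sigma$-invariant kernel. Then $\kappa(G)$ is a power of $1/p$, and $\Meas_c(G)$ is $\kappa(G)$ times the right side of \eqref{eq:main}. In particular, \eqref{eq:main} holds if and only if $G$ satisfies KIP.
\end{proposition}

\begin{proof}
We adapt the count in \cite[Theorem 2.29]{BBH}. Let $\Sigma$ be the set of involutions in $\Aut(G)$ which invert $G^{\ab}$. By Schur--Zassenhaus, $\Sigma$ is a single orbit under the $p$-group $\ker(\Aut(G)\to\Aut(G/\Phi(G)))$. So $|\Sigma|=|\Aut(G)|/|\Aut_\sigma(G)|$ is a power of $p$.

An epimorphism has $\sigma$-invariant kernel exactly when the images of the $x_i$ are inverted by an element of $\Sigma$, which is then unique. There are $|G|^g\eta_g$ generating $g$-tuples, and each element of $\Sigma$ inverts $|G^-|^g\eta_g$ of them. Therefore $\kappa(G)=|\Sigma|/|G^+|^g$. Now apply \eqref{eq:BW}.
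\end{proof}

\section{Groups of rank at least three}

\begin{lemma}\label{lem:IA}
A stable subgroup is preserved by each automorphism $x_i\mapsto[x_j,x_l]x_i$, with $j\neq i$ and $j\neq l$, which fixes the other generators.
\end{lemma}

\begin{proof}
Let $(a,b,c,\dots)$ be a basis. Composing the inversion of this basis with that of $(ab,b,c,\dots)$ gives $\phi\colon a\mapsto bab^{-1}$, with the other elements fixed. This settles the case $l=i$. The same construction for $(c^{-1}a,b,c,\dots)$ gives $\psi\colon a\mapsto cbc^{-1}ab^{-1}$, and $\phi^{-1}\psi$ sends $a$ to $[c,b]a$.
\end{proof}

Let $\Lambda=\Z_p[[F^{\ab}]]=\Z_p[[T_1,\dots,T_g]]$, where $T_i=x_i-1$, and let $\fm$ be its maximal ideal. Let $M\subseteq\Lambda^g$ be the submodule generated by the vectors $m_{jl}=T_je_l-T_le_j$.

\begin{lemma}\label{lem:gens}
If $g\geq3$ and $\fa\subseteq\fm$ is an ideal of finite index, then $\fa M$ needs at least $g^2+2$ generators.
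\end{lemma}

\begin{proof}
Consider the Rees algebra $\mathcal R=\Lambda[\fa t]$. Since $\fa$ is $\fm$-primary, the graded ring $\mathcal R/\fm\mathcal R$ has dimension $\dim\Lambda=g+1$. Choose a homogeneous prime $\fp\supseteq\fm\mathcal R$ with $\dim\mathcal R/\fp=g+1$. As $\mathcal R/\fp$ is generated in degree one, there are $f_0,\dots,f_g\in\fa$ such that the $tf_i$ are linearly independent over $\F_p$ modulo $\fp$.

Let $\mathcal O$ be a valuation ring dominating $\mathcal R_\fp$, with residue field $k$. Renumber the variables so that all $T_j/T_1$ lie in $\mathcal O$. Multiplying by $t/T_1$, reducing to $k$ and dropping the first coordinate defines an $\F_p$-linear map $\fa M/\fm\fa M\to k^{g-1}$. It sends $f_im_{1l}$ to the class of $tf_ie_l$. So the $g^2-1$ elements $f_im_{1l}$, with $0\leq i\leq g$ and $2\leq l\leq g$, are independent in $\fa M/\fm\fa M$.

Now set $T_j=0$ and $e_j=0$ for all $j\notin\{2,3\}$. This kills each $m_{1l}$ and maps $\fa M$ onto $\fa'm_{23}\cong\fa'$, where $\fa'$ is a proper ideal of finite index in $\Z_p[[T_2,T_3]]$. Such an ideal needs at least three generators. Hence $\dim\fa M/\fm\fa M\geq(g^2-1)+3$.
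\end{proof}

The following implies Theorem~\ref{thm:class}(i).

\begin{theorem}\label{thm:rank3}
Let $G$ be a Schur $\sigma$-group of rank $g\geq3$ with $G/G''$ finite. Then $G/G''$ does not satisfy KIP. Neither does $G_c$, once $c$ is at least the $p$-class of $G/G''$.
\end{theorem}

\begin{proof}
Write $G=F/R$ with $R=\nc{r_1,\dots,r_g}$. Let $d=(\partial_1,\dots,\partial_g)\colon F\to\Lambda^g$ be the cocycle with $dx_i=e_i$. Every cocycle $f\colon F\to\Lambda^g$ satisfies $f(w)=\sum_i\partial_i(w)f(x_i)$. On $F'$, the map $d$ is an $F$-equivariant homomorphism which kills $F''$, and $d[x_j,x_l]=m_{jl}$.

Let $\fa\subseteq\fm$ be generated by all $\partial_i(r_k)$. We claim that $\Lambda/\fa$ is finite. Since $\fa$ contains the images $\sum_i\partial_i(r_k)T_i$ of the elements $r_k-1$, the ring $\Lambda/\fa$ is a quotient of $\Z_p[G^{\ab}]$. If it were infinite, a character $\chi\colon G^{\ab}\to\overline\Q_p^\times$ would kill $\fa$. Consider the standard exact sequence of Fox calculus
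\[
0\to G'/G''\to\Z_p[G^{\ab}]^g/\langle dr_1,\dots,dr_g\rangle\to\Z_p[G^{\ab}].
\]
After tensoring with $\overline\Q_p$, the character $\chi$ would occur in the three terms with multiplicities $0$, $g$ and $1$. This proves the claim.

The abelian group $R/[R,F]$ has $g$ generators and maps onto an open subgroup of $F^{\ab}=\Z_p^g$. This map is therefore injective, so $R\cap F'=[R,F]$. Consequently the module $N=d(RF''\cap F')$ is generated by the $g^2$ elements $d[x_j,r_k]$. Since $w\mapsto d[x_j,w]$ is a cocycle, $d[x_j,r_k]=\sum_i\partial_i(r_k)m_{ji}$. Thus $N\subseteq\fa M$.

Suppose that $RF''$ is stable, and let $\alpha$ be one of the automorphisms in Lemma~\ref{lem:IA}. The map $w\mapsto d(\alpha(w)w^{-1})$ is a cocycle, and its value $\partial_i(r_k)m_{jl}$ at $r_k$ lies in $N$. As $m_{jl}=-m_{lj}$, we get $N=\fa M$, contrary to Lemma~\ref{lem:gens}. Finally, $G_c/G_c''=G/G''$ for $c$ as in the statement.
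\end{proof}

\section{Groups of rank two}

In this section $F$ is free on the odd generators $x,y$. We identify $\bigoplus\gamma_n(F)/\gamma_{n+1}(F)$ with the free Lie algebra $L=\bigoplus L_n$ over $\Z_p$ on $X,Y$, and put $Z=[X,Y]$. Let $U=\bigoplus U_n$ be the free associative $\Z_p$-algebra on $\sx,\sy$, acting as $\mathrm{ad}\,X$ and $\mathrm{ad}\,Y$. Then $\sz=\sx\sy-\sy\sx$ acts as $\mathrm{ad}\,Z$. For a normal subgroup $R$ of $F$ we put $R_0=R$ and $R_{j+1}=[R_j,F]$.

\subsection{The generic quaternion algebra}
Let $S=\Z_p[[A,B,C]]$ and $\fn=(A,B,C)$. Let $Q$ be the Clifford algebra over $S$ with generators $\bi,\bj$ and relations
\[
\bi^2=A,\qquad \bi\bj+\bj\bi=2B,\qquad \bj^2=C.
\]
The element $\bk=\bi\bj-B$ anticommutes with $\bi$ and $\bj$, and $\bk^2=\Delta:=B^2-AC$. We have $Q=S\oplus Q_0$, where $Q_0=S\bi\oplus S\bj\oplus S\bk$; let $\pi\colon Q\to Q_0$ be the projection. One computes $\bi\bk=A\bj-B\bi$, $\bj\bk=B\bj-C\bi$, and
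\begin{equation}\label{eq:brackets}
\begin{gathered}
{}[\bi,\bj]=2\bk,\qquad[\bi,\bk]=2\bi\bk,\qquad[\bj,\bk]=2\bj\bk,\\
[\bi,\bi\bk]=2A\bk,\qquad[\bi,\bj\bk]=[\bj,\bi\bk]=2B\bk,\qquad[\bj,\bj\bk]=2C\bk.
\end{gathered}
\end{equation}
We let $U$ act on $Q$ through $\mathrm{ad}\,\bi$ and $\mathrm{ad}\,\bj$.

Give $\bi,\bj$ degree $1$ and $A,B,C$ degree $2$. The commutators in $Q$ span $\CC=S\bk\oplus S\bi\bk\oplus S\bj\bk$. For $n\geq2$, let $\CC_n$ consist of the elements of $\CC$ with no terms of degree below $n$. Thus
\[
\CC_2=\CC,\qquad\CC_3=\fn\bk\oplus S\bi\bk\oplus S\bj\bk,\qquad\CC_{n+2}=\fn\CC_n\quad(n\geq2).
\]
Put also $\CC_1=Q_0$. Then $[Q_0,\CC_n]\subseteq\CC_{n+1}$ for all $n\geq1$.

For $u\in Q_0$ we have $u^2\in\fn$. The norm one elements $\sqrt{1+u^2}+u$ form a pro-$p$ group $\Gamma$, which $\pi$ maps bijectively onto $Q_0$. Define $\varrho\colon F\to\Gamma$ by $\pi\varrho(x)=\bi$ and $\pi\varrho(y)=\bj$. This map is equivariant when $\sigma$ acts on $Q$ by negating $\bi$ and $\bj$. An element $w\in\Gamma$ is odd if and only if $\pi(w)\in S\bi\oplus S\bj$, and even if and only if $\pi(w)\in S\bk$.

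For an ideal $J$ of $S$, put $\Gamma_n(J)=\{w\in\Gamma:\pi(w)\in J\CC_n\}$. In particular, $\Gamma_1(J)$ is the kernel of reduction modulo $J$.

\begin{lemma}\label{lem:filt}
Let $w,w'\in\Gamma$.
\begin{itemize}
\item[(i)] If $n\geq2$ and $w'\in\Gamma_n(J)$, then $\pi(ww')\equiv\pi(w)+\pi(w')\bmod J\CC_{n+1}$. Hence $\Gamma_n(J)$ is a group, and $\Gamma_n(J)/\Gamma_{n+1}(J)\cong J\CC_n/J\CC_{n+1}$.
\item[(ii)] If $n\geq2$ and $\delta=w'-w\in J\CC_n$, then $\pi(w'w^{-1})\equiv\delta\bmod J\CC_{n+1}$.
\item[(iii)] If $n\geq1$ and $w'\in\Gamma_n(J)$, then $\pi([w,w'])\equiv[\pi(w),\pi(w')]\bmod J\CC_{n+2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $w=s+u$ and $w'=s'+v$ with $u,v\in Q_0$. Then $\pi(ww')=s'u+sv+\frac12[u,v]$. We have $s-1\in\fn$, $s'-1\in v^2S$, and $4v^2u=[v,[v,u]]+2(uv+vu)v$ with $uv+vu\in\fn$. This gives (i). In (ii) we have $s=s'$ and $\pi(w'w^{-1})=s\delta-\frac12[\delta,u]$. Part (iii) follows from (ii) and the identity $ww'w^{-1}-w'=s[u,v]+\frac12[u,[u,v]]$.
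\end{proof}

For a $\sigma$-invariant normal subgroup $R$ of $F$, let $J(R)$ be the least ideal $J$ with $\varrho(R)\subseteq\Gamma_1(J)$. It is generated by the coordinates of $\pi\varrho(r)$, where $r$ runs through any set of normal generators of $R$.

\begin{lemma}\label{lem:contain}
Let $J=J(R)$. Then $\Gamma_2(J)\subseteq\varrho(R)$. If $R$ is normally generated by odd elements, then $\Gamma_n(J)\subseteq\varrho(R_{n-1})$ for all $n\geq2$.
\end{lemma}

\begin{proof}
The group $R$ is generated by its even and odd elements. An even $r\in R$ has $\pi\varrho(r)=t\bk$, so $\varrho(r)\in\Gamma_2(J)$. An odd $r\in R$ has $\pi\varrho(r)=a\bi+b\bj$. By Lemma~\ref{lem:filt}(iii), $\varrho([x,r])$ and $\varrho([y,r])$ then lie in $\Gamma_2(J)$, with classes $2b\bk$ and $-2a\bk$. So $\varrho(R)\cap\Gamma_2(J)$ maps onto $J\CC_2/J\CC_3=(J/\fn J)\bk$. In the second case, $\varrho(R_1)\cap\Gamma_2(J)$ already does.

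By \eqref{eq:brackets}, $J\CC_{n+1}=[\bi,J\CC_n]+[\bj,J\CC_n]+J\CC_{n+2}$. Taking repeated commutators with $x$ and $y$ therefore covers all the later quotients. Both assertions follow because the subgroups involved are closed.
\end{proof}

Since $J(F')=S$, the last two lemmas give
\begin{equation}\label{eq:derived}
\varrho(F')=\Gamma_2(S).
\end{equation}

\begin{lemma}\label{lem:kernel}
The kernel of $\varrho$ is the normal closure $\KK$ of $[F^+,F^+]$.
\end{lemma}

\begin{proof}
The group $\Gamma^+$ is abelian, so $\KK\subseteq\ker\varrho$. Let $\mathfrak h$ be the Lie algebra of the lower central series of $F/\KK$. Classes of even degree have even representatives, so the even part $\mathfrak h^+$ is abelian. In particular $\sx\sy=\sy\sx$ on $\mathfrak h^+$.

Let $v$ have degree one and let $e\in\mathfrak h^+$. Applying $(\mathrm{ad}\,v)^2$ to $[Z,e]=0$ gives $2[[v,Z],[v,e]]=0$, and hence $[v,[Z,[v,e]]]=0$. Thus $\sx\sz\sx$, $\sy\sz\sy$ and $\sx\sz\sy+\sy\sz\sx$ vanish on $\mathfrak h^+$. The first two identities say that $\sx\sy$ commutes there with $\sx^2$ and $\sy^2$. The third gives
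\[
\sx^2\sy^2=(\sx\sy)^2+\sx\sz\sy=(\sy\sx)^2-\sy\sz\sx=\sy^2\sx^2 .
\]
So $\mathfrak h$ is spanned by $X$, $Y$, the elements $(\sx^2)^a(\sx\sy)^b(\sy^2)^cZ$, and their images under $\sx$ and $\sy$.

Taking the degree $n$ term of $\varrho(w)-1$ for $w\in\gamma_n$ defines a Lie homomorphism $\mathfrak h\to Q$. By \eqref{eq:brackets}, it sends our spanning set to unit multiples of $\bi$, $\bj$, $A^aB^bC^c\bk$, $A^aB^bC^c\bi\bk$ and $A^aB^bC^c\bj\bk$. These are independent over $\Z_p$. So the homomorphism is injective, and hence so is $F/\KK\to\Gamma$.
\end{proof}

\subsection{Groups satisfying KIP}

\begin{lemma}\label{lem:theta}
Let $\tau$ be a conjugate of $\sigma$ and put $\beta=\tau\sigma$. There is an $S$-algebra automorphism $\theta$ of $Q$ with $\theta\varrho=\varrho\beta$ and $(\theta-1)Q_0\subseteq\CC$.
\end{lemma}

\begin{proof}
Let $\tau$ invert the basis $x',y'$. Put $\bi'=\pi\varrho(x')$ and $\bj'=\pi\varrho(y')$. Reduction modulo the maximal ideal of $S$ shows that $\bi',\bj',[\bi',\bj']$ is a basis of $Q_0$. So $Q$ is also the Clifford algebra of $S\bi'\oplus S\bj'$, and it has an automorphism $\hat\tau$ negating $\bi'$ and $\bj'$. Checking on $x',y'$ gives $\hat\tau\varrho=\varrho\tau$. Both $\hat\tau$ and $\sigma$ act as $-1$ on $Q_0/\CC$. Take $\theta=\hat\tau\sigma$.
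\end{proof}

\begin{theorem}\label{thm:abelian}
Let $R\subseteq\Phi(F)$ be a $\sigma$-invariant normal subgroup and let $G=F/R$. If $G^+$ is abelian, then $G$ satisfies KIP.
\end{theorem}

\begin{proof}
By hypothesis and Lemma~\ref{lem:kernel}, $R\supseteq\ker\varrho$. Let $\beta,\theta$ be as above, let $J=J(R)$ and let $r\in R$. Then $\varrho(\beta(r))-\varrho(r)=(\theta-1)\pi\varrho(r)\in J\CC$. Lemmas \ref{lem:filt}(ii) and \ref{lem:contain} give $\varrho(\beta(r)r^{-1})\in\Gamma_2(J)\subseteq\varrho(R)$. Hence $\beta(r)\in R$, and $R$ is stable.
\end{proof}

\subsection{Condition (F)}
For the rest of this section, $R=\nc{r_1,r_2}$ with $r_i\in\Phi(F)^-$, and $G=F/R$. We write $\pi\varrho(r_i)=a_i\bi+b_i\bj$, so that $J=J(R)=(a_1,b_1,a_2,b_2)$. This is a proper ideal, since $r_i\in\Phi(F)$.

\begin{lemma}\label{lem:F}
If $G/G''$ is finite, the following are equivalent: \textup{(a)} $G$ satisfies \textup{(F)}; \textup{(b)} every prime containing $J$ contains $\Delta$; \textup{(c)} $S/J$ is finite.
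\end{lemma}

\begin{proof}
Suppose $S/J$ is infinite, and choose a prime $\fp\supseteq J$ with $\dim S/\fp=1$. By \eqref{eq:derived}, the image of $G$ in $(Q/\fp Q)^\times$ is infinite. A product of two elements of $\CC$ lies in $\bk^2Q=\Delta Q$, so this image would be metabelian if $\Delta\in\fp$. Hence $\Delta\notin\fp$, and (b) fails. Moreover $Q/\fp Q$ lies in a quaternion algebra over the local field $\mathrm{Frac}(S/\fp)$. This algebra splits over a finite extension, so (a) fails too.

Now assume (c), which clearly implies (b). An absolutely reducible representation $G\to\mathrm{GL}_2(E)$ has metabelian, hence finite, image. Suppose there is an absolutely irreducible one. Since $p$ is odd, we may twist it into $\mathrm{SL}_2(E)$. All traces are congruent to $2$ modulo the maximal ideal of $\mathcal O_E$. So sending $\bi,\bj$ to the trace zero parts of the images of $x,y$ defines a local homomorphism $S\to\mathcal O_E$ and an algebra map $Q\to M_2(E)$, whose composite with $\varrho$ is our representation. The images of $\bi,\bj$ are independent, so $J$ maps to $0$. By (c), so do $A,B,C$. Then the images of $\bi,\bj$ generate a nilpotent algebra, contradicting irreducibility.
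\end{proof}

\subsection{An obstruction to KIP}
Let $q$ be $p$ or $p^2$. Map $F$ to the units of the noncommutative power series ring in $X,Y$ over $\Z/q$ by $x\mapsto1+X$ and $y\mapsto1+Y$. Let $D_n$ be the group of those $w$ for which $w-1$ has no terms of degree below $n$. For $w\in D_n$, let $\init_n(w)$ be the term of degree $n$. The involution $\sigma$ acts on $D_n/D_{n+1}$ as $(-1)^n$. For $q=p$ this is the Zassenhaus filtration, and the forms $\init_n(w)$ span the free restricted Lie algebra on $X,Y$.

Fix an odd $\ell\geq3$ with $R\subseteq D_\ell$. Put $\rho_i=\init_\ell(r_i)$, and let $W$ be the span of $\rho_1,\rho_2$.

For $H=(H_1,H_2)\in U_2\times U_2$, let $d_H$ be the derivation $X\mapsto H_1Z$, $Y\mapsto H_2Z$, and put
\[
u_H=H_2\sx-H_1\sy\in U_3.
\]
For a conjugate $\tau$ of $\sigma$, we say that $\beta=\tau\sigma$ has \emph{symbol} $H$ if $\beta(x)x^{-1}$ and $\beta(y)y^{-1}$ lie in $\gamma_4(F)$, with classes $H_1Z$ and $H_2Z$.

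Every $H$ is a symbol. Indeed, the automorphisms which are trivial modulo $\gamma_4(F)$ map onto $\mathrm{Hom}(L_1,L_4)$, where conjugation by $\sigma$ acts as $-1$. If $\alpha$ maps to $\frac12d_H$, then $\alpha\sigma\alpha^{-1}\sigma$ has symbol $H$.

\begin{lemma}\label{lem:obstruction}
If $\beta$ has symbol $H$, then for $i=1,2$ there is $n_i\in\KK\cap D_{\ell+3}$ with
\[
\beta(r_i)\in Rn_i\qquad\text{and}\qquad\init_{\ell+3}(n_i)=d_H\rho_i-u_H\rho_i .
\]
\end{lemma}

\begin{proof}
We drop the index $i$ and take $\theta$ from Lemma~\ref{lem:theta}. The element $\theta\bi-\bi=\varrho(\beta(x))-\varrho(x)$ lies in $\CC$ and agrees with $H_1(2\bk)$ in degrees below $5$. The same holds for $\bj$ and $H_2$. So Lemma~\ref{lem:filt}(ii) gives
\[
\pi\varrho(\beta(r)r^{-1})\equiv(aH_1+bH_2)(2\bk)=u_H(a\bi+b\bj)\pmod{J\CC_5}.
\]
Write $u_H$ as a combination of words. Let $m\in R_3$ be the corresponding product of powers of the commutators $[v_1,[v_2,[v_3,r]]]$, with $v_j\in\{x,y\}$. By Lemma~\ref{lem:filt}, $\varrho(m)$ and $\varrho(\beta(r)r^{-1})$ have the same class in $\Gamma_4(J)/\Gamma_5(J)$. By Lemmas \ref{lem:contain} and \ref{lem:kernel}, there is $m'\in R_4$ with $n=(mm')^{-1}\beta(r)r^{-1}\in\KK$. The elements $\beta(r)r^{-1}$, $m$ and $m'$ lie in $D_{\ell+3}$, and their terms of degree $\ell+3$ are $d_H\rho$, $u_H\rho$ and $0$.
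\end{proof}

If $R$ is stable, the $n_i$ lie in $R\cap\KK$. We can control this intersection when $S/J$ is finite, because the four generators of $J$ then form a regular sequence in the four-dimensional ring $S$.

\begin{lemma}\label{lem:syzygy}
Suppose $S/J$ is finite, and let $n\in R\cap\KK\cap D_{\ell+3}$. Then $\init_{\ell+3}(n)\in U_3W$. If $\ell\geq5$, then $\init_{\ell+3}(n)\in\sz U_1W$.
\end{lemma}

\begin{proof}
Since $\ell+3$ is even, we may replace $n$ by $n^+$ and assume that $n$ is even.

From $r_i\in D_\ell$ we get $J\subseteq(q)+\fn^{(\ell-1)/2}$. Put $\fb=(q)+\fn$ if $\ell=3$, and $\fb=(q)+\fn^2$ if $\ell\geq5$. Then $J\subseteq\fb$. As $a_1,b_1,a_2,b_2$ is a regular sequence, it is a basis of $J/\fb J$ over $S/\fb$. Reducing $\pi\varrho$ therefore gives a map
\[
\omega\colon R\to JQ_0/\fb JQ_0=(Q_0/\fb Q_0)^4
\]
with $\omega(r_1)=(\bi,\bj,0,0)$ and $\omega(r_2)=(0,0,\bi,\bj)$. It is an $F$-equivariant homomorphism, since $J^2\subseteq\fb J$. It kills $n$ and $R^q$.

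Put $\bar R_j=R_jR^q$. The $\Z/q$-module $\bar R_j/\bar R_{j+1}$ is generated by the $j$-fold commutators of $r_1,r_2$ with $x,y$. So $\sigma$ acts on it as $(-1)^{j+1}$, and its elements can be written $u_1\cdot r_1+u_2\cdot r_2$ with $u_i\in U_j$. The image under $\omega$ of such an element has no terms of degree below $j+1$, and its term of degree $j+1$ is
\begin{equation}\label{eq:omega}
(u_1\bi,\;u_1\bj,\;u_2\bi,\;u_2\bj).
\end{equation}

As $n$ is even, $n\in\bar R_1$. For $u=\lambda\sx+\mu\sy$ we have $u\bi=-2\mu\bk$ and $u\bj=2\lambda\bk$. So the vanishing of \eqref{eq:omega} forces $n\in\bar R_2$, and parity then gives $n\in\bar R_3$. Write its class as $u_1\cdot r_1+u_2\cdot r_2$ with $u_i\in U_3$. Since $R^q\subseteq D_{p\ell}$, we have $\bar R_4\subseteq D_{\ell+4}$. Hence $\init_{\ell+3}(n)=u_1\rho_1+u_2\rho_2$.

Now let $\ell\geq5$ and write $u_i=u'\sx+u''\sy$. By \eqref{eq:omega}, $u'\bk$ and $u''\bk$ vanish modulo $\fb$. The operators $\sx^2,\sx\sy,\sy\sx,\sy^2$ multiply $\bk$ by $4A,4B,4B,4C$. So $u'$ and $u''$ are multiples of $\sz$ modulo $q$.
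\end{proof}

We need one computation in $\bar L=L/([X,Z])$. This algebra is the semidirect product of $\Z_pX$ and the free Lie algebra on $Y,Z$, with $\sx Y=Z$ and $\sx Z=0$. In particular $\sy^4Z$ and $[\sy^2Z,Z]$ form a basis of $\bar L_6$. In $\bar L$ we have $\sx\sy^2Z=[Z,\sy Z]$, and therefore
\begin{equation}\label{eq:three}
\sx\sy^3Z=-2[\sy^2Z,Z],\qquad d_{(\sy^2,0)}[X,Z]=[\sy^2Z,Z]-\sx\sy^3Z=3[\sy^2Z,Z].
\end{equation}

\begin{proposition}\label{prop:fail}
Suppose $S/J$ is finite. Then $R$ is not stable in either of the following cases:
\begin{itemize}
\item[(i)] $q\neq3$, $\ell=3$, and $W$ is spanned by $[X,Z]$;
\item[(ii)] $q=p\geq5$, $\ell\geq5$, and $W\neq0$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $R$ is stable. By Lemmas \ref{lem:obstruction} and \ref{lem:syzygy}, for every $H$ we have
\begin{equation}\label{eq:necessary}
d_HW\subseteq U_3W,\qquad\text{and}\qquad(d_H-u_H)W\subseteq\sz U_1W\quad\text{if }\ell\geq5.
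\end{equation}
In case (i), $U_3W$ vanishes in $\bar L/q\bar L$, so this contradicts \eqref{eq:three}.

For (ii) we grade by the degree in $Y$. The elements $Y_i=\sx^iY$, $i\geq0$, freely generate an associative subalgebra of $\F_p\langle X,Y\rangle$. It contains all homogeneous restricted Lie elements of positive $Y$-degree. Identify its part of $Y$-degree $b$ with $\F_p[t_1,\dots,t_b]$ by $Y_{i_1}\cdots Y_{i_b}\mapsto t_1^{i_1}\cdots t_b^{i_b}$. Then $\sx$ is multiplication by $\sum t_i$, and $d_{(0,\sx^2)}$ is multiplication by $\sum t_i^3$.

Let $b$ be the least $Y$-degree occurring in $W$, and let $W_b\neq0$ be the projection of $W$ to that degree. If $b\geq1$, the first inclusion in \eqref{eq:necessary} gives $(\sum t_i^3)W_b\subseteq(\sum t_i)^3W_b$. As $W_b$ is finite-dimensional, the rational function $\sum t_i^3/(\sum t_i)^3$ is algebraic over $\F_p$, hence constant. Since $p\neq3$, this forces $b=1$.

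So some $\rho\in W$ has lowest component $Y_{\ell-1}$, or has lowest component $X^\ell$ with $\ell$ a power of $p$. In the first case take $H=(0,\sy^2)$. In the second take $H=(\sy^2,0)$, and note that $d_H(X^\ell)=\sx^{\ell-1}d_HX$ and $[X^\ell,Y]=Y_\ell$. In both cases the component of $(d_H-u_H)\rho$ of $Y$-degree $3$ is $\sx^{\ell-1}\sy^2Y_1-\sy^2Y_\ell$. By \eqref{eq:necessary}, it equals $[Y_1,f]$ for some Lie element $f$ of $Y$-degree $2$. In terms of polynomials,
\[
(t_1+t_2+t_3)^{\ell-1}(t_1-2t_2+t_3)-(t_1^\ell-2t_2^\ell+t_3^\ell)=t_1f(t_2,t_3)-t_3f(t_1,t_2).
\]
At $t_3=0$ the right side is linear in $t_1$. So the coefficients of $t_1^{\ell-1}t_2$ and $t_1^{\ell-2}t_2^2$ on the left vanish. They are $\ell-3$ and $(\ell-1)(\ell-6)/2$. If the first is zero in $\F_p$, the second equals $-3$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}(ii)}
For $g=1$ all three statements hold. For $g\geq3$ all three fail: (a) by Theorem~\ref{thm:rank3}, and (c) because the second Zassenhaus quotient of $G$ is even and has dimension $\binom g2$. Let $g=2$ and $q=p$. Take $\ell$ maximal with $R\subseteq D_\ell$. As the $r_i$ are odd, $\ell$ is odd and at least $3$.

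Assume (a). By Lemma~\ref{lem:F} and Proposition~\ref{prop:fail}(ii), $\ell=3$. Since $p\geq5$, each element of $D_3/D_4$ has the form $[v,Z]$ with $v$ of degree one. If $\dim W=1$, we may choose the odd basis $x,y$ so that $W$ is spanned by $[X,Z]$. Condition (F) does not depend on this choice, so Proposition~\ref{prop:fail}(i) gives a contradiction. Thus $\dim W=2$, which is (b).

Assume (b). In the restricted Lie algebra of the Zassenhaus filtration of $G$ we have $[X,Z]=[Y,Z]=0$. So this algebra is spanned by the iterated $p$-th powers of $X$, $Y$ and $Z$. Its even part is spanned by those of $Z$. Hence $[x,y]^+$ generates $G^+$, which gives (c).

Finally, (c) implies (a) by Theorem~\ref{thm:abelian}. \qed

\section{Ancestors of given $p$-class}

We prove Theorem~\ref{thm:range}. By Proposition~\ref{prop:kappa}, we must decide when all ancestors of rank $g$ and $p$-class $c$ satisfy KIP. We use two standard facts. Every quotient of $F_c$ by $g$ odd relations in $\Phi(F_c)$ is an ancestor \cite[\S3]{BW}. Also $P_c(F)\subseteq1+\mathfrak M^{c+1}$, where $\mathfrak M$ is the maximal ideal of $\Z_p[[F]]$.

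\subsection{Cases in which the formula holds}
The case $g=1$ is trivial, and the case $c\leq2$ is contained in \cite[Theorem 2.32]{BBH}.

Let $g=2$. As $\sigma$ acts as $-1$ on $L_1$ and $L_3$, the group $F^+$ is generated by $[x,y]^+$ and $F^+\cap\gamma_4(F)$. Hence $\KK\subseteq\gamma_6(F)\subseteq P_5(F)$, and Theorem~\ref{thm:abelian} settles $c\leq5$.

Now let $(p,g,c)=(3,2,6)$. We must show that $RP_6(F)$ is stable for each $R=\nc{r_1,r_2}$ with $r_i\in\Phi(F)^-$. Let $\tau$ be a conjugate of $\sigma$, and put $\beta=\tau\sigma$. Conjugating $\tau$ by the inner automorphism of an element $w$ multiplies $\beta$ by that of $w\tau(w)^{-1}$, which is congruent to $w^2$ modulo $F'$. This does not change the action on normal subgroups. Every automorphism of $F/\gamma_3(F)$ which is trivial on $F^{\ab}$ is inner, so we may assume that $\beta$ is trivial modulo $\gamma_3(F)$.

The class of $\beta$ in $\mathrm{Hom}(L_1,L_3)$ is fixed under conjugation by $\sigma$. Since $\sigma\beta\sigma=\beta^{-1}$, this class is zero. As $L_4=U_2Z$, it follows that $\beta$ has a symbol $H$. Since $\sz Z=0$, we may take $H_1,H_2$ in the span of $\sx^2$, $\sy^2$ and $(\sx+\sy)^2$.

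Apply Lemma~\ref{lem:obstruction} with $q=\ell=3$. In characteristic $3$, the restricted Lie elements of degree $3$ are spanned by the cubes $v^3$, where $v=\lambda X+\mu Y$. With $\mathsf v=\lambda\sx+\mu\sy$ and $H'=\lambda H_1+\mu H_2$, we have
\[
d_H(v^3)=\mathsf v^2H'Z,\qquad u_H(v^3)=H'\mathsf v^2Z.
\]
Expansion in $L$ gives $(\sx^2\sy^2-\sy^2\sx^2)Z=3[Z,\sx\sy Z]$. Applying this identity to every basis of $L_1$ shows that $d_H(v^3)=u_H(v^3)$ modulo $3$. Therefore
\[
n_i\in\KK\cap D_7\subseteq\gamma_6(F)\cap D_7=\gamma_6(F)^3\gamma_7(F)\subseteq P_6(F).
\]
So $\beta(r_i)\in RP_6(F)$, as required.

\subsection{Cases in which the formula fails}
Each group below has an abelian quotient of exponent $p^c$, so its $p$-class is exactly $c$.

Let $g\geq3$ and $c\geq3$, and take $G=F/\nc{x_1^p}P_c(F)$. If $G$ satisfied KIP, then $([x_2,x_3]x_1)^p$ would be trivial in $G$ by Lemma~\ref{lem:IA}. Setting $x_1=1$ would give $[x_2,x_3]^p\in P_3(F)$. But $[x_2,x_3]^p-1\notin\mathfrak M^4$.

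Let $g=2$ and $c\geq6$. Put $r=[x,[x,y]]$ and $R=\nc r$. The relation $r$ says that $x$ commutes with $yxy^{-1}$, or equivalently with $y^{-1}xy$. So $R$ is $\sigma$-invariant. The group $R/R^p[R,F]$ embeds in $L_3/pL_3$ and is therefore inverted by $\sigma$. Thus $R=\nc{r^-}$, and $G=F/RP_c(F)$ is an ancestor.

We have $F/R=N\rtimes\langle x\rangle$, where $N$ is free on $y,z$, with $xyx^{-1}=zy$ and $xzx^{-1}=z$. This group acts on $\Z_p[[N]]$, with $N$ acting by left multiplication and $x$ by conjugation. Regard $\Z_p[[N]]$ as a power series ring in $Y=y-1$ and $Z=z-1$, of weights $1$ and $2$. Both $x-1$ and $y-1$ raise weights. Hence, for $w\in P_c(F)$, the coefficients of weight $6$ in $(w-1)\cdot1$ are divisible by $p^{c-5}$.

Let $\beta$ have symbol $(\sy^2,0)$, and put $w=\beta(r)r^{-1}$. Then $w\in\gamma_6(F)$ has class $d_{(\sy^2,0)}[X,Z]$. By \eqref{eq:three}, the part of weight $6$ in $(w-1)\cdot1$ is $3[[Y,[Y,Z]],Z]$. If $G$ satisfies KIP, then $w\in RP_c(F)$, so $p^{c-5}$ divides $3$. This is false unless $(p,c)=(3,6)$, and Theorem~\ref{thm:range} is proved. \qed

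\section{Random groups and finite counterexamples}

Pink and Rubio \cite[Theorem 11.4]{PR} proved that, with probability $1$, every open subgroup of the random group $F/\nc{r_1,\dots,r_g}$ has finite abelianization.

\begin{lemma}\label{lem:as}
The random group satisfies \textup{(F)} with probability $1$.
\end{lemma}

\begin{proof}
By the theorem just quoted and Lemma~\ref{lem:F}, it suffices to show for $g=2$ that $J$ almost surely generates the unit ideal of $S[1/\Delta]$.

By Lemma~\ref{lem:filt}(i) and successive approximation, $\pi(w\Gamma_2(S))=\pi(w)+\CC$ for all $w\in\Gamma$. So by \eqref{eq:derived}, the set
\[
\Omega=\pi\varrho(\Phi(F)^-)=\pi\varrho(\Phi(F))\cap(S\bi\oplus S\bj)
\]
is invariant under translation by $S\bi\bk\oplus S\bj\bk$. Modulo any open ideal of $S$, the element $\pi\varrho(r_i)$ is uniformly distributed on the image of $\Omega$. Its distribution is therefore invariant under these translations as well.

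Over $S[1/\Delta]$, the elements $\bi\bk,\bj\bk$ form a basis of the span of $\bi,\bj$. The four coordinates of $\pi\varrho(r_1),\pi\varrho(r_2)$ in this basis generate $JS[1/\Delta]$. Their joint distribution does not change if we add independent Haar random elements of $S$ to them. A prime of $S$ which does not contain $\Delta$ has infinite index, so its cosets are null sets. Almost surely, then, each coordinate avoids the minimal primes of the ideal generated by the preceding ones. Since $\dim S[1/\Delta]=3$, the four coordinates generate the unit ideal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prob}]
For the random group $G$, the events that $G_c$ satisfies KIP decrease to the event that $G$ does. By Lemma~\ref{lem:as} and Theorem~\ref{thm:class}, the latter has probability $0$ if $g\geq3$. For $g=2$ and $p\geq5$, its probability is that of two uniform vectors in $D_3/D_4\cong\F_p^2$ being independent.
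\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $g=2$ and $q=p^2$, and fix $e\geq1$. Consider the pairs of odd elements of $F'F^{p^e}$ with
\[
r_1\in D_3,\quad\init_3(r_1)=[X,Z],\qquad r_2\in D_5,\quad\init_5(r_2)=\sy^3Z.
\]
They form an open set, which is nonempty because it contains the odd parts of the corresponding commutators. So we may choose such a pair for which $G=F/\nc{r_1,r_2}$ satisfies (F) and all open subgroups of $G$ have finite abelianization. Then $G$ is a Schur $\sigma$-group with $|G^{\ab}|\geq p^{2e}$. By Lemma~\ref{lem:F} and Proposition~\ref{prop:fail}(i), it does not satisfy KIP. As $e$ is arbitrary, it remains to show that $G$ is finite.

In the restricted Lie algebra of the Zassenhaus filtration of $G$ we have $[X,Z]=\sy^3Z=0$. By \eqref{eq:three}, all Lie words of degree $6$ vanish. So the algebra is spanned by the iterated $p$-th powers of the six elements
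\[
X,\quad Y,\quad Z,\quad\sy Z,\quad\sy^2Z,\quad[Z,\sy Z].
\]
By successive approximation, $G$ is a product of six procyclic subgroups. It therefore has finite rank \cite[Theorem 3.17]{DDMS} and is $p$-adic analytic. Its dimension is at most $6$, since $|G:G^{p^n}|\leq p^{6n}$.

Suppose $G$ is infinite. Its Lie algebra is then nonzero, and it is perfect because open subgroups have finite abelianization. Over a suitable finite extension $E$ of $\Q_p$, its quotient by the radical is $\mathfrak{sl}_2$ or $\mathfrak{sl}_2\times\mathfrak{sl}_2$. As $p$ is odd, the adjoint action of $G$ preserves each factor. This gives a homomorphism $G\to\mathrm{PGL}_2(E)$ with infinite image. It lifts to $\mathrm{SL}_2(E)$, again because $p$ is odd, and this contradicts (F).
\end{proof}

\end{document}
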